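# Online Nash and Generalized-Mean Welfare from One Sample: Constant Competitive Ratios on Every Instance

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online allocation of divisible items to $n$ agents when arrivals are nonstationary, their distribution is unknown, and one historical trace is available. Earlier guarantees for Nash welfare in this setting need a large market in which every agent receives many items. Without data, the best possible competitive ratio is of order $n$.

We show that one trace gives a constant ratio on every instance. The algorithm deletes each historical item with probability $1/2$, re-solves the offline problem on the remainder plus the current item, and averages the resulting decisions. Under arbitrary nonstationary Poisson arrivals, it loses at most a factor of $4$ in Nash welfare, measured in geometric mean over realizations. No algorithm does better. With $k$ traces, the optimal ratio is exactly $(1+1/k)^{k+1}$.

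In the model of Yang, Kumar and Kroer, with one item and one sample per period, a variant is $26$-competitive for all bounded distributions. The upper bounds hold for every $p$-mean welfare with $0\le p<1$, and for public as well as private goods. For $p<0$, no constant ratio is possible in their model.

## 1 Introduction

A food bank must route each donation when it arrives, and a platform must assign each impression when the user appears. In both cases the decision maker balances total value against fairness. The generalized means of the agents' utilities are the standard objectives for this tradeoff. Nash welfare, the geometric mean, is the central one.

These objectives are hard to optimize online. Against adversarial arrivals, no algorithm improves on the factor $n$ of equal splitting by more than a constant [4]. In practice, however, the decision maker has a log of a comparable earlier day. Yang, Kumar and Kroer [19] showed that one such log gives vanishing regret under arbitrary nonstationarity. Their analysis assumes that every agent's optimal utility grows linearly with the horizon, almost surely.

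That assumption excludes agents whose utility depends on a few rare items, and markets with as many agents as items. A single log is least reliable in exactly these cases. If the log contains a valuable item that does not recur, re-solving passes over the agent while waiting for it. We ask what one log is worth when no regularity is assumed.

### 1.1 Our Contributions

**One Trace Gives the Optimal Ratio 4.** Put
$$\gamma_k=(1+1/k)^{k+1}.$$
With $k\ge1$ traces of an arbitrary Poisson arrival process, re-solving on random subsamples of the history is $\gamma_k$-competitive (Theorem 3.1). The guarantee also holds for an adversarial set of items of which a random part is revealed in advance. For Nash welfare no algorithm does better (Theorem 3.4), so the optimal ratio with one trace is $\gamma_1=4$.

**One Sample per Period Gives a Constant Ratio.** In the model of [19], we obtain ratio $26$ for every $p\in[0,1)$ (Theorem 4.1). We need no density condition, no lower bound on utilities, and no relation between $n$ and the horizon. For every $p<0$ the ratio is $\Omega(n)$, even with known distributions (Proposition 4.4). We do not determine the best constant for Nash welfare in this model. It lies between $4$ and $26$.

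**Robustness and Efficiency.** The Poisson guarantee tolerates multiplicative distribution shift (Theorem 5.1). Both algorithms can be implemented with polynomially many convex programs per item (Proposition 5.2). Neither looks at earlier online items, so the arrival order may be chosen by an adversary who sees everything.

### 1.2 Technical Highlights

With one trace we cannot rely on concentration, and we cannot discard unlikely events, because one starved agent makes Nash welfare zero. We use a *decoupling inequality* instead (Lemma 3.2). It compares an agent's online utility with her average utility in offline solutions on random subsets of the *online* items. It holds for every offline allocation rule, however unstable, and its proof reduces to Bernoulli's inequality one item at a time. A price argument then compares these random subsets with the full optimum.

### 1.3 Relationship to Literature

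**Online Generalized-Mean Maximization.** Given each agent's total value in advance, Banerjee et al. [4] obtain a nearly optimal $O(\log n)$ ratio for Nash welfare. See [5] for public goods and [6, 13] for other $p$. Without this information, ratio $1/p$ is achievable for $p>0$ [8], which diverges at the Nash endpoint. The stochastic results of [3, 19] give vanishing regret in large markets. Our results complement them: we prove constant ratios on all instances, and make no claim of vanishing regret.

**The Single Sample Paradigm.** Single-sample prophet inequalities originate in [2], and the model with a randomly revealed part of the input is studied in [7, 14]. Online resource allocation from one sample is nearly lossless when budgets are large [10, 11]. Dütting, Feldman and Molina [9] study fair prophet inequalities in a different model, where agents arrive and share one divisible unit. Their single-sample constant diverges as the objective approaches Nash welfare. They prove that this is unavoidable for their benchmark, a ratio of expected welfares, which rare events can dominate. We use a different measure (Definition 2.1).

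**Borrowed Ideas.** Allocating the current item as in an offline optimum on other observed items appears in [15, 19]. Exchanging samples and online values by coin flips is standard [2, 17]. Our coordinate-by-coordinate proof was suggested by the inductive proof of the Sauer–Shelah lemma [18] and by the one-coordinate updates in [1]. The lower bound hides numerical information by a Ramsey argument, as in [12, 16].

## 2 Model and Preliminaries

### 2.1 Online Fair Allocation

There are $n$ agents with weights $B_i>0$ summing to $1$. An *item* $j$ is a nonempty compact convex set $K_j\subset\mathbb R_+^n$ of feasible utility vectors. When it arrives, the algorithm irrevocably chooses $y_j^\dagger\in K_j$. The final utility vector is $u^\dagger=\sum_j y_j^\dagger$.

A divisible private good with values $v$ is the set $\{(v_ix_i)_i:x\ge0,\ \sum_i x_i\le1\}$. A fractional choice among public alternatives is the convex hull of their utility vectors. Our lower bounds use only private goods and equal weights.

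Welfare is
$$M_p(u)=\Big(\sum_i B_iu_i^p\Big)^{1/p}\quad(p\ne0),\qquad M_0(u)=\prod_i u_i^{B_i}.$$
Unless stated otherwise, $0\le p<1$. Agent $i$ *values* $K$ if $y_i>0$ for some $y\in K$. She is *active* in a set of items if she values one of them. Let $R$ be the set of online items, $\mathrm{OPT}$ its optimal welfare, and $\mathrm{ALG}=M_p(u^\dagger)$. For $p=0$, agents inactive in $R$ are omitted from both products.

**Definition 2.1.** An algorithm is *$\Gamma$-competitive* if, on every instance,
$$\mathbb E\log\frac{\mathrm{OPT}}{\mathrm{ALG}}\le\log\Gamma\quad(p=0),\qquad (\mathbb E\,\mathrm{OPT}^p)^{1/p}\le\Gamma\,(\mathbb E\,\mathrm{ALG}^p)^{1/p}\quad(p\neq0).$$

Thus the same mean is taken over agents and over realizations. For $p=0$, the guarantee implies $\mathbb E[\mathrm{ALG}/\mathrm{OPT}]\ge1/\Gamma$. It is not a bound on $\mathbb E\,\mathrm{OPT}/\mathbb E\,\mathrm{ALG}$.

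### 2.2 Arrival Models

The algorithm receives a set $S$ of historical items in advance. These items cannot be allocated. Items carry distinct labels, such as time stamps.

**Random-Sample Model.** An adversary fixes a finite set $U$ of items. Each is placed in $S$ independently with probability $k/(k+1)$, where $k\ge1$ is known. The items of $R=U\setminus S$ arrive in any order.

**Poisson Model.** The online items form a Poisson process with an unknown finite intensity $\mu$ on pairs of times and items. The history is an independent Poisson process with intensity $k\mu$, such as the union of $k$ earlier traces. Conditioned on $U=S\cup R$, this is the random-sample model.

**Period Model [19].** In each period $t\in[T]$, the online item $K_t$ and the sample $K'_t$ are drawn from an unknown distribution $\mathcal P_t$. All draws are independent. As in [19], values are bounded, but our guarantee does not depend on the bound.

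### 2.3 The Offline Program and Its Prices

For a finite set $X$ of items, let $(y_j(X))_{j\in X}$ maximize the welfare of the active agents, and put $u(X)=\sum_j y_j(X)$. Ties are broken by a fixed measurable rule depending only on $X$. We write $X+j$ and $X-j$ for adding and deleting an item.

Every active agent has $u_i(X)>0$, because $\log x$ and $x^p$ have infinite slope at zero. First-order optimality gives, for all $j\in X$ and $y\in K_j$,
$$\sum_iB_i\,y_i\,u_i(X)^{p-1}\le\pi_j(X):=\sum_iB_i\,y_{ij}(X)\,u_i(X)^{p-1}.\tag{1}$$
Here and below, such sums range over active agents. The prices sum to
$$\sum_{j\in X}\pi_j(X)=Z(X):=\sum_iB_i\,u_i(X)^p.$$
For $p=0$, $Z(X)$ is the total weight of the active agents.

For $0<p<1$ and $x\ge0$, a change of variables gives
$$x^p=c_p\int_0^\infty\log(1+x/a)\,a^{p-1}\,da\tag{2}$$
with a constant $c_p>0$. Hence an inequality $\mathbb E\log(a+V)\ge\mathbb E\log(a+W)$ valid for all $a>0$ implies $\mathbb EV^p\ge\mathbb EW^p$.

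## 3 Re-solving on a Subsampled History

### 3.1 The Algorithm

> **Algorithm 1.** Let $A$ contain each item of $S$ independently with probability $\rho=1/(k+1)$. When item $j$ arrives, choose
> $$y_j^\dagger=\mathbb E_A\big[y_j(A+j)\big].$$

The choice is feasible because $K_j$ is convex. Subsampling protects an agent from historical items that do not recur. For $k=1$, if she prefers $r$ historical items to the current one, all of them are absent from a $2^{-r}$ fraction of the subsamples.

### 3.2 Analysis of the Algorithm

**Theorem 3.1.** *For every $k\ge1$ and $p\in[0,1)$, Algorithm 1 is $\gamma_k$-competitive in the random-sample and Poisson models.*

The main step concerns arbitrary nonnegative set functions. We allow unequal sampling odds for use in Section 5.

**Lemma 3.2 (Decoupling).** *Let $U$ be finite and $1\le k_j\le\bar k$ for $j\in U$. Put $\rho=1/(\bar k+1)$ and $c=(1-\rho)^{\bar k-1}$. Place each $j$ in $S$ independently with probability $k_j/(k_j+1)$, and let $R=U\setminus S$. Given $S$, let $A$ contain each element of $S$ with probability $\rho$, and let $X$ contain each $j\in R$ with probability $\sigma_j=\rho k_j$, all independently. For any functions $h>0$ and $\varphi_j\ge0$ on subsets of $U$,*
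$$\mathbb E\log\mathbb E\Big[h(A)+\sum_{j\in R}\varphi_j(A+j)\,\Big|\,S\Big]\ \ge\ \mathbb E\log\mathbb E\Big[h(X)+c\sum_{j\in X}\varphi_j(X)\,\Big|\,S\Big].$$

**Proof.** Write $U=\{1,\dots,N\}$. Let $X^m$ agree with $A$ on elements $j\le m$ and with $X$ on elements $j>m$. Define
$$H_m=\mathbb E\Big[h(X^m)+\sum_{j\le m,\ j\in R}\varphi_j(X^m+j)+c\sum_{j>m,\ j\in X^m}\varphi_j(X^m)\,\Big|\,S\Big].$$
The claim is $\mathbb E\log H_N\ge\mathbb E\log H_0$. We show that $\mathbb E\log H_m\ge\mathbb E\log H_{m-1}$.

Fix the membership in $S$ of every element other than $m$. The law of $Y=X^m-m=X^{m-1}-m$ does not depend on whether $m\in S$. Put
$$\Phi(W)=h(W)+\sum_{j<m,\ j\in R}\varphi_j(W+j)+c\sum_{j>m,\ j\in W}\varphi_j(W),$$
$$a_0=\mathbb E\,\Phi(Y)>0,\qquad a_1=\mathbb E\,\Phi(Y+m),\qquad g=\mathbb E\,\varphi_m(Y+m).$$
The two cases are as follows.

| Case | Probability | $H_m$ | $H_{m-1}$ |
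|---|---|---|---|
| $m\in S$ | $k_m/(k_m+1)$ | $(1-\rho)a_0+\rho a_1$ | $a_0$ |
| $m\in R$ | $1/(k_m+1)$ | $a_0+g$ | $(1-\sigma_m)a_0+\sigma_m(a_1+cg)$ |

Scale so that $a_0=1$, and put $D=1-\rho+\rho a_1$. The required inequality becomes
$$D^{k_m}(1+g)\ \ge\ 1+\sigma_m(a_1-1)+\sigma_mc\,g.$$
Since $k_m\ge1$, Bernoulli's inequality gives $D^{k_m}\ge1+\sigma_m(a_1-1)$. Since $\sigma_m\le1-\rho$, we also have $D^{k_m}\ge(1-\rho)^{\bar k}\ge\sigma_mc$. Add the first bound to $g$ times the second. $\square$

The next lemma compares the right-hand side with the optimum.

**Lemma 3.3 (Subsampled Optima).** *Let $X$ contain each item of a finite set $R$ with probability at least $\sigma>0$, and put $\zeta=\mathbb E\,u(X)$. Then $M_p(u(R))\le\sigma^{-2}M_p(\zeta)$.*

**Proof.** Suppose $i$ values $j$. Then $\zeta_i\ge\sigma\,\mathbb E[u_i(X)\mid j\in X]$. Since $x^{p-1}$ is convex and decreasing,
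$$\zeta_i^{p-1}\le\sigma^{-1}\,\mathbb E[u_i(X)^{p-1}\mid j\in X].$$
Apply (1) in $X$ to the vector $y_j(R)$:
$$\sum_iB_i\,y_{ij}(R)\,\zeta_i^{p-1}\le\sigma^{-1}\mathbb E[\pi_j(X)\mid j\in X]\le\sigma^{-2}\,\mathbb E[\pi_j(X)\mathbf 1_{j\in X}].$$
Summing over $j$ and using concavity gives
$$\sum_iB_i\,u_i(R)\,\zeta_i^{p-1}\le\sigma^{-2}\,\mathbb EZ(X)\le\sigma^{-2}\sum_iB_i\,\zeta_i^p,$$
where the sums range over agents active in $R$. For $p=0$, conclude by Jensen's inequality. For $p>0$, apply Hölder's inequality to $u_i(R)^p=(u_i(R)\zeta_i^{p-1})^p(\zeta_i^p)^{1-p}$. $\square$

**Proof of Theorem 3.1.** It suffices to treat the random-sample model. Fix an agent $i$. Apply Lemma 3.2 with $k_j=\bar k=k$, $\varphi_j=y_{ij}$ and $h\equiv a>0$. With $\zeta=\mathbb E[u(X)\mid S]$, it gives
$$\mathbb E\log(a+u_i^\dagger)\ge\mathbb E\log(a+c\,\zeta_i).\tag{3}$$

For $p>0$, (2) yields $\mathbb E(u_i^\dagger)^p\ge c^p\,\mathbb E\zeta_i^p$.

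For $p=0$, both $u_i^\dagger$ and $\zeta_i$ vanish when $i$ is inactive in $R$. Otherwise both are positive, since the outcomes $A=\varnothing$ and $X=R$ have positive probability. The probability space is finite, so letting $a\downarrow0$ gives
$$\mathbb E[\log(\zeta_i/u_i^\dagger);\ i\text{ active}]\le\log(1/c).$$

In either case, sum with weights $B_i$ and apply Lemma 3.3 with $\sigma=k/(k+1)$. The resulting ratio is $\sigma^{-2}/c=\gamma_k$. $\square$

### 3.3 Optimality

**Theorem 3.4.** *For Nash welfare and every $k\ge1$, no algorithm is $\Gamma$-competitive with $\Gamma<\gamma_k$ in the Poisson or random-sample model. In the period model, none is $\Gamma$-competitive with $\Gamma<4$.*

In the hard instance, values grow so quickly that only the last online item an agent likes matters. Suppose she likes $r$ historical items that are later than the current one. We arrange that the current item is then her last with probability about $(k/(k+1))^{r+1}$, whatever else is observed. At her actual last item, $r$ has mean about $k$, so the logarithmic loss is about $(k+1)\log(1+1/k)$. The proof is in Appendix A.

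## 4 One Sample per Period

Lemma 3.2 needs items to be historical independently. In the period model, exactly one of the two items of a period is historical. We handle this dependence by adding a greedy step.

### 4.1 The Algorithm

For $w\in\mathbb R^n_+$, let $g(K,w)\in K$ maximize the welfare of $w+y$ over $y\in K$. Only agents who value $K$ or have $w_i>0$ are counted.

> **Algorithm 2.** Let $A_t$ contain each sample from a period other than $t$ independently with probability $1/4$. In period $t$, choose
> $$y_t^\dagger=\tfrac25\,\mathbb E_{A_t}\big[y_t(A_t+K_t)\big]+\tfrac35\,\mathbb E_{A_t}\big[g(K_t,u(A_t))\big].$$

### 4.2 Analysis of the Algorithm

**Theorem 4.1.** *For every $p\in[0,1)$, Algorithm 2 is $20e^{1/4}$-competitive in the period model. This constant is less than $26$.*

Put $z(K,X)=u(X)+g(K,u(X))$. First-order optimality of the greedy step gives, for all $y\in K$,
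$$\sum_iB_i\,y_i\,z_i(K,X)^{p-1}\le P(K,X):=\sum_iB_i\,g_i(K,u(X))\,z_i(K,X)^{p-1}.\tag{4}$$
The first lemma bounds this greedy price by the offline price.

**Lemma 4.2.** *For every $j\in X$, we have $P(K_j,X-j)\le\frac94\pi_j(X)$.*

A *fresh scenario* $\mathcal X$ contains, independently for each period $t$, a new draw from $\mathcal P_t$ with probability $1/4$. A subscript $-t$ denotes deletion of period $t$.

**Lemma 4.3.** *Let $A$ contain each sample independently with probability $1/4$. For bounded functions $h,\varphi_t\ge0$ and every $a>0$,*
$$\mathbb E\log\Big(a+\mathbb E_A\Big[h(A)+\tfrac12\sum_t\varphi_t(A_{-t}+K_t)\Big]\Big)\ge\mathbb E\log\Big(a+h(\mathcal X)+\sum_{t\in\mathcal X}\varphi_t(\mathcal X)\Big).$$

To prove the theorem, we give each agent a target utility determined by her best online item. Lemma 4.2 shows that the targets are close to optimal. To see that she nearly attains her target, we discard the few samples that are better than this item. In each remaining subsample, either the greedy step serves her, or the subsample already gives her high utility. Lemma 4.3 converts the latter into online utility. Appendix B contains the proofs.

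**Proposition 4.4.** *For fixed $p<0$, every algorithm in the period model has ratio $\Omega(n)$, even if it knows the distributions.*

**Proof.** The first item has value $1$ for everyone. Each agent then receives, independently with probability $1-1/n$, an item that only she values, at a large value $M$. If $x$ is the allocation of the first item, convexity gives
$$n\,\mathbb E\,\mathrm{ALG}^p\ge\tfrac1n\sum_i\mathbb E\,x_i^p\ge n^{|p|}.$$
Let $d$ be the number of agents without a second item. Splitting the first item among them gives $n\,\mathbb E\,\mathrm{OPT}^p\le\mathbb E\,d^{1+|p|}+nM^p$. Since $d$ is binomial with mean $1$, this is $O_p(1)$ for large $M$. $\square$

## 5 Robustness and Implementation

The history may overrepresent some kinds of items in an unknown way.

**Theorem 5.1.** *In the Poisson model, let the history have intensity $\nu$ with $k\mu\le\nu\le\bar k\mu$, where $k\ge1$. Algorithm 1 with $\rho=1/(\bar k+1)$ is $(\bar k/k)^2\gamma_{\bar k}$-competitive.*

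**Proof.** Given $S\cup R$, each item $j$ is historical independently, with odds $k_j=(d\nu/d\mu)(j)\in[k,\bar k]$. Lemma 3.2 again gives (3). Lemma 3.3 applies with $\sigma=k/(\bar k+1)$, and $\sigma^{-2}/c$ is the stated ratio. $\square$

The averages over subsamples can be estimated by simulation.

**Proposition 5.2.** *Fix $\varepsilon\in(0,1)$. In either algorithm, replace the expectation by an average over $N=\lceil n^2/\varepsilon^3\rceil$ independent subsamples. Mix the result, with weight $\varepsilon$, with the average of the $n$ agents' favorite points of the item. The ratio increases by a factor of at most $e^{\varepsilon/8}/(1-\varepsilon)$.*

**Proof.** Fix the input and an active agent $i$, and put $V=\sum_{j\in R}\max_{y\in K_j}y_i$. Her utility is at least $(1-\varepsilon)\hat u+\varepsilon V/n$, where $\hat u$ has mean $u_i^\dagger$ and variance at most $V^2/(4N)$. On $[\varepsilon V/n,\infty)$, the second derivative of $\log$ is at least $-n^2/(\varepsilon V)^2$. Her expected log utility is therefore at least $\log((1-\varepsilon)u_i^\dagger)-\varepsilon/8$. For $p>0$, also use $\mathbb EW^p\ge\exp(p\,\mathbb E\log W)$. $\square$

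## 6 Conclusion

One historical trace reduces the competitive ratio for Nash welfare from order $n$ to a constant, with no large-market assumption. Under Poisson arrivals the constant is exactly $4$. Two questions remain. *Is the optimal ratio also $4$ in the period model?* And *what is the optimal ratio when the history is sparser than the online input?* Our use of Bernoulli's inequality requires $k\ge1$.

## Appendix A. Missing Proofs in Section 3

### A.1 Hiding Positions

**Lemma A.1.** *For every $N$ there are $L$ and a random sequence $\ell_1<\dots<\ell_N$ in $[L]$ with the following property. Whenever $I,J\subseteq[N]$ have equal size, the subsequences $\ell_I$ and $\ell_J$ are within total variation distance $1/N$.*

**Proof.** For each pair $(I,J)$ of equal size, take a test function $f_{I,J}$ from subsets of $[L]$ to $[0,1]$. Color each subset of size at most $N$ by its test values, rounded down to multiples of $4^{-N}/N$. The number of colors depends only on $N$. For large $L$, Ramsey's theorem gives an $N$-set $\ell$ whose subsets of equal size have equal colors. For this set,
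$$\sum_{I,J}\big(f_{I,J}(\ell_I)-f_{I,J}(\ell_J)\big)\le1/N.$$
By the minimax theorem, one distribution of $\ell$ satisfies this bound in expectation for all tests. The maximum of that expectation over tests is the sum of the total variation distances. $\square$

### A.2 Proof of Theorem 3.4

We first treat the Poisson model, which implies the bound for the random-sample model. Put $s=k/(k+1)$ and fix a small $\varepsilon>0$. We choose $r_0,h_0,\Lambda,N,H,\lambda,n,M$ in this order, each sufficiently large. Constants in $O(\varepsilon)$ depend only on $k$.

**The instance.** Divide time $(0,H]$ into unit blocks. Each agent independently draws a *ladder* of $N$ blocks: a sequence from Lemma A.1, shifted by a uniform offset in $\{0,\dots,H-L\}$. The shift preserves the conclusion of the lemma.

Online items arrive at rate $\lambda$, and historical items at rate $k\lambda$. Put $\delta=\Lambda/((k+1)N)$. An agent *likes* each item in her ladder blocks independently with probability $\delta/\lambda$. Her value for a liked item at time $\tau$ is $M^\tau$, and her other values are zero. Given the ladders, this is a Poisson instance. It therefore suffices to bound the loss averaged over ladders.

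Let $i$ be a uniformly random agent, and let $j^*$ be her last liked online item. Expectations involving $j^*$ are restricted to the event that it exists. Let $x_j$ be the fraction of item $j$ that she receives, and put $m=n/(\lambda H)$. The supply constraints give
$$\mathbb E\sum_j m\,x_j\le1.\tag{5}$$

Her utility is at most her value for $j^*$ times $x_{j^*}+\eta$. Here $\eta=|R|M^{-\Delta}$, and $\Delta$ is the least gap between online arrival times (take $\Delta=1$ if $|R|\le1$). By dominated convergence, $\mathbb E\eta\to0$ as $M\to\infty$.

Let $m^*$ be the number of agents whose last liked online item is $j^*$. Comparing with the allocation that splits each item equally among such agents gives
$$\mathbb E\log\frac{\mathrm{OPT}}{\mathrm{ALG}}\ge-\mathbb E\log\frac{m^*}{m}-\mathbb E\log(mx_{j^*}+m\eta).\tag{6}$$

**The first term.** Condition on the ladder and liked items of $i$. The online items she does not like are Poisson with rate at least $\lambda-\delta$. Another agent shares $j^*$ only if its block is her $a$th ladder block for some $a$, she likes it, and she likes no online item in her $N-a$ later blocks. This has probability at most
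$$\frac1{H-L+1}\cdot\frac\delta\lambda\sum_{a=1}^Ne^{-\delta(1-\delta/\lambda)(N-a)}\le\frac{1+\varepsilon}{\lambda H},$$
because $\delta$ is small and $H,\lambda$ are large. Thus the conditional mean of $m^*/m$ is at most $1+2\varepsilon$ for large $n$. It follows that $\mathbb E\log(m^*/m)\le2\varepsilon$.

**The second term.** List the items that $i$ likes in time order, recording only whether each is historical or online. This *word* has length $C\sim\mathrm{Poisson}(\Lambda)$. Its letters are independently historical with probability $s$, and it is independent of her ladder.

Let $r$ count the historical letters after $j^*$. Let $G$ be the event that $j^*$ exists, $r\le r_0$, and $|C-\Lambda|\le\Lambda^{2/3}$. The geometric limit law of $r$ has mean $k$, so for large $r_0$ and $\Lambda$,
$$\Pr(G^c)\big(1+\log(1+1/\varepsilon)\big)\le\varepsilon,\qquad\mathbb E[r+1;G]\ge k+1-\varepsilon.$$
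Put $f_j=\min(mx_j,1/\varepsilon)$. We claim that
$$\mathbb E[f_{j^*}\,s^{-r-1};G]\le1+O(\varepsilon).\tag{7}$$

Take a word $w$ in $G$, and insert $h\le h_0$ online letters after $j^*$. There are $\binom{r+h}{h}$ ways to do so. Each gives a word $w'$ with a marked online letter $j$, namely the old $j^*$. The pair $(w',j)$ determines $w$, and
$$\frac{\Pr(w')}{\Pr(w)}=\frac{(1-s)^h\Lambda^h}{(C+1)\cdots(C+h)}\ge(1-\varepsilon)(1-s)^h.$$

Compare the algorithm's information at $j$ given $w'$ with its information at $j^*$ given $w$. Their laws differ by $o(1)$ in total variation, as $N$ and then $\lambda$ grow, for three reasons.

- In both cases the same word of $C$ liked items is visible. Except with probability $O((C+h_0)^2/N)$, the liked items occupy distinct ladder blocks. By Lemma A.1, the visible blocks then have the same law up to $1/N$. Positions within blocks are uniform.
- The items that $i$ does not like have rate $\lambda$ or $\lambda-\delta$ in each block, multiplied by $k$ for the history. For fixed $H$, their law is within $o(1)$ of one that does not depend on her ladder.
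- Given the item times, the other agents' values are independent of hers.

Since $f$ is bounded, $\mathbb E[f_j\mid w']\ge\mathbb E[f_{j^*}\mid w]-o(1)$. Also, for large $h_0$ and all $r\le r_0$,
$$\sum_{h\le h_0}\binom{r+h}{h}(1-s)^h\ge(1-\varepsilon)s^{-r-1}.$$
Summing over all pairs $(w',j)$ and using (5) proves (7).

Now put $\xi=\varepsilon s^{r_0+1}$. We have
$$\log(mx_{j^*}+m\eta)\le\log(f_{j^*}+\xi)+\varepsilon\,mx_{j^*}+m\eta/\xi.$$
The last two terms have expectation $O(\varepsilon)$, by (5) and the choice of $M$. Outside $G$, the first term is at most $\log(1+1/\varepsilon)$. On $G$, the inequality $\log y\le y-1$ bounds it by
$$(f_{j^*}+\xi)s^{-r-1}-1-(r+1)\log(1/s).$$
By (7), $\mathbb E\log(mx_{j^*}+m\eta)\le-(k+1)\log(1/s)+O(\varepsilon)$. Substituting in (6) gives a loss of at least $\log\gamma_k-O(\varepsilon)$.

**The period model.** Take $k=1$ and a $\Gamma$-competitive algorithm for the period model. Mix it with equal splitting, with weight $\varepsilon$. Its ratio is then at most $\Gamma/(1-\varepsilon)$, and its logarithmic loss never exceeds $\log(n/\varepsilon)$.

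Cut $(0,H]$ into $T$ equal periods. Give the algorithm the first item of each period, or $\{0\}$ if there is none, and split any additional online items equally. The probability of an additional item tends to zero as $T\to\infty$. Hence $\log(\Gamma/(1-\varepsilon))\ge\log4-O(\varepsilon)$. Let $\varepsilon\to0$. $\square$

## Appendix B. Missing Proofs in Section 4

### B.1 Proof of Lemma 4.2

For agents active in $X$, put $u=u(X)$ and
$$W_i=B_iu_i^p,\qquad x_i=\frac{u_i(X-j)}{u_i},\qquad b_i=\frac{y_{ij}(X)}{u_i},\qquad a_i=\frac{g_i(K_j,u(X-j))}{u_i}.$$
Then $b_i\in[0,1]$, and $x_i=0$ implies $b_i=1$. Three applications of (1) give
$$\sum_iW_ia_i\le\sum_iW_ib_i=\pi_j(X),\qquad\sum_iW_i(x_i-1+b_i)\le0,\qquad\sum_{x_i>0}W_ix_i^{p-1}(1-b_i-x_i)\le0.$$
The first is (1) for item $j$ in $X$. The second sums (1) in $X$ over the other items, evaluated at the allocation $y(X-j)$. The third sums (1) in $X-j$, evaluated at $y(X)$. Adding the last two gives
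$$\sum_{x_i>0}W_i(x_i^{p-1}-1)(1-b_i-x_i)\le0.\tag{8}$$

We claim that for $x>0$, $a\ge0$ and $b\in[0,1]$,
$$a\big((x+a)^{p-1}-1\big)\le\tfrac14(x^{p-1}-1)(1-b-x)+\tfrac54b.\tag{9}$$
The right side is affine in $b$, so it suffices to check the endpoints.

- For $b=1$, the right side is $\frac54-\frac14(x^p-x)\ge1$. The left side is at most $1$.
- For $b=0$, the right side is nonnegative, so assume $x+a<1$. Convexity on $[x,1]$ gives $(x+a)^{p-1}-1\le(x^{p-1}-1)\frac{1-x-a}{1-x}$. Now use $a(1-x-a)\le(1-x)^2/4$.

When $x=0$ and $b=1$, the left side of (9) is still at most $\frac54b$. Sum with weights $W_i$ and use (8):
$$P(K_j,X-j)=\sum_iW_ia_i(x_i+a_i)^{p-1}\le\sum_iW_ia_i+\tfrac54\pi_j(X)\le\tfrac94\pi_j(X).\qquad\square$$

### B.2 Proof of Lemma 4.3

Flip a fair coin for each period. Form $U$ by taking the sample on heads and the online item on tails. Then $U$ has law $\prod_t\mathcal P_t$ and is independent of the coins.

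Condition on $U$, and apply Lemma 3.2 with $k_j=\bar k=1$, the function $a+h$, and $S$ equal to the heads periods. Here $c=1$. The set $X$ of that lemma has the law of $\mathcal X$. By Jensen's inequality, the right side of Lemma 3.2 is at least the right side of Lemma 4.3.

On the left, condition on both item sequences and move the average over coins inside the logarithm, which can only increase it. Each sample is then retained with probability $1/4$. Each online term appears with probability $1/2$, independently of the other periods. This gives the left side of Lemma 4.3. $\square$

### B.3 Proof of Theorem 4.1

**Targets.** If agent $i$ values an item $K$ of period $t$, define
$$Y_{it}(K)=\big(\mathbb E\,z_i(K,\mathcal X_{-t})^{p-1}\big)^{-1/(1-p)}.$$
This is positive: $P$ is bounded, so (4) bounds $z_i(K,\cdot)$ away from zero. If she does not value $K$, put $Y_{it}(K)=0$. Her target is $Y_i=\max_tY_{it}(K_t)$.

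Applying (4) to the optimal allocation gives
$$\sum_iB_i\,u_i(R)\,Y_i^{p-1}\le\Pi:=\sum_t\mathbb E[P(K_t,\mathcal X_{-t})\mid K_t].\tag{10}$$
Each period belongs to $\mathcal X$ with probability $1/4$, so Lemma 4.2 gives
$$\mathbb E\Pi=4\,\mathbb E\sum_{j\in\mathcal X}P(K_j,\mathcal X-j)\le9\,\mathbb EZ(\mathcal X).\tag{11}$$

**Conditioning on the best item.** Fix $i$. Order the pairs $(Y_{it}(K_t),t)$ lexicographically, and let $\omega$ be the largest. Let $F$ be the distribution function of $\omega$, evaluated at $\omega$.

The moment $\mathbb E(1-F)^m$ is the probability that $\omega$ is strictly below $m$ independent copies. By symmetry, it is at most $1/(m+1)$. Hence
$$\mathbb E\log(1/F)=\sum_{m\ge1}\frac{\mathbb E(1-F)^m}{m}\le1.\tag{12}$$

Condition on the period $\tau$ attaining $\omega$ and on $K_\tau=K$, and suppose $Y_i>0$. For $t\ne\tau$, call an item of period $t$ *low* if its pair is below $\omega$. Let $q_t$ be the $\mathcal P_t$-probability of a low item. Then $F\le\prod_{t\ne\tau}q_t$. The other online items are now independent and conditioned to be low, while the samples are unaffected.

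Condition also on the set $H$ of periods $t\ne\tau$ whose sample is not low, and put $I=[T]\setminus(H\cup\{\tau\})$. For $t\in I$, the sample and the online item are independent draws from $\mathcal P_t(\cdot\mid\text{low})$.

Retain only the greedy term in period $\tau$ and the re-solving terms in periods of $I$. Within them, retain only subsamples that avoid $H\cup\{\tau\}$. With $A$ containing each sample from $I$ with probability $1/4$, this gives
$$u_i^\dagger\ge\Big(\frac34\Big)^{|H|}\,\mathbb E_A\Big[\frac35\,g_i(K,u(A))+\frac3{10}\sum_{t\in I}y_{it}(A_{-t}+K_t)\Big].$$
Apply Lemma 4.3 on $I$ with the conditioned distributions, $h=\frac35g_i(K,u(\cdot))$ and $\varphi_t=\frac35y_{it}$. Let $a\downarrow0$ by monotone convergence, and average over $H$:
$$\mathbb E[\log u_i^\dagger\mid\tau,K]\ge\log\tfrac35-\log\tfrac43\sum_{t\ne\tau}(1-q_t)+\mathbb E_Q\log z_i(K,\cdot).\tag{13}$$
Here $Q$ is the law of $\mathcal X_{-\tau}$ after deleting all items that are not low.

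Write $d_t=1-q_t$. The relative entropy of $Q$ with respect to the law of $\mathcal X_{-\tau}$ is
$$\mathrm{KL}=\sum_{t\ne\tau}\frac{3+d_t}4\log\Big(1+\frac{d_t}3\Big)\le\frac14\sum_{t\ne\tau}\Big(d_t+\frac{d_t^2}3\Big)\le\frac14\log\frac1F.$$
Jensen's inequality gives $\mathbb E_Q\log V\le\log\mathbb EV+\mathrm{KL}$ for positive $V$, where the second expectation is over $\mathcal X_{-\tau}$. Taking $V=z_i^{p-1}$ gives
$$\mathbb E_Q\log z_i\ge\log Y_i-\frac{\mathrm{KL}}{1-p}.$$
Since $\sum_td_t\le\log(1/F)$, inequality (13) becomes
$$\mathbb E[\log u_i^\dagger\mid\tau,K]\ge\log\big(\tfrac35Y_i\big)-\kappa\log\frac1F,\qquad\kappa=\log\frac43+\frac1{4(1-p)}.\tag{14}$$

**The case $p=0$.** By (4), $Y_i$ is at least $B_i$ times her largest value for one online item. So $\log(Y_i/u_i^\dagger)\ge\log(B_i/T)$, and its expectation is well defined. By (12) and (14),
$$\mathbb E[\log(Y_i/u_i^\dagger);\ i\text{ active}]\le\log\tfrac{20}9+\tfrac14.$$
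Using $\log x\le\log9+x/9-1$ and (10),
$$\sum_iB_i\log\frac{u_i(R)}{Y_i}\le\log9+\frac\Pi9-Z(R).$$
We may couple $\mathcal X$ as a subset of $R$, so (11) gives $\mathbb E\Pi\le9\,\mathbb EZ(R)$. Adding the two bounds yields $\mathbb E\log(\mathrm{OPT}/\mathrm{ALG})\le\log20+\frac14$.

**The case $p>0$.** By (14) and Jensen's inequality,
$$\mathbb E(u_i^\dagger)^p\ge(3/5)^p\,\mathbb E[Y_i^pF^{p\kappa}].$$
Both $Y_i$ and $F$ are nondecreasing functions of $\omega$. Chebyshev's association inequality and (12) therefore give
$$\mathbb E(u_i^\dagger)^p\ge\big(\tfrac35e^{-\kappa}\big)^p\,\mathbb EY_i^p.$$

Put $D=\mathbb E\,\mathrm{ALG}^p$. Lemma 4.3 with $h=0$ and $\varphi_t=\frac45y_{it}$, together with (2), gives $\mathbb EZ(\mathcal X)\le(5/4)^pD$. Hölder's inequality, (10) and (11) now imply
$$\mathbb E\,\mathrm{OPT}^p\le(\mathbb E\Pi)^p\Big(\sum_iB_i\,\mathbb EY_i^p\Big)^{1-p}\le\Big(9\big(\tfrac54\big)^p\big(\tfrac{20}9\big)^{1-p}e^{1/4}\Big)^pD\le\big(20e^{1/4}\big)^pD.\qquad\square$$
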